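# Continuous Lattices Have Small Bases Exactly When Logic Is Nowhere Classical

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the continuity of a large directed complete poset (dcpo) forces it to have a small basis, working in constructive and predicative univalent foundations. Classically, a continuous lattice can be a proper class with no set of generators. We prove that every continuous lattice has a small basis if and only if logic is *nowhere classical*, meaning that a proposition $R$ holds as soon as excluded middle holds up to $R$. This principle follows from Brouwerian continuity, from Church's thesis and from uniformity, and it is valid in simplicial spaces. It is also equivalent to the corresponding statement for categories, where the conclusion is finite accessibility.

We also settle how the three notions of continuity of de Jong and Escardó are related. Every pseudocontinuous dcpo is continuous if and only if Scott's trick is available, and this implies excluded middle. That every continuous dcpo is structurally continuous is consistent with univalence, but contradicts excluded middle. Consequently, univalent foundations refutes the statement that the three notions coincide.

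## 1 Introduction

**Large dcpos.** Without resizing principles, nontrivial dcpos have to be large [1, Chapter 6]. De Jong and Escardó [1, 2] therefore define continuity by asking that each element be the supremum of a *small* directed family of elements way below it. Depending on where one truncates, this gives three notions, and a small basis gives a fourth:

$$\text{small basis}\ \Rightarrow\ \text{structurally continuous}\ \Rightarrow\ \text{continuous}\ \Rightarrow\ \text{pseudocontinuous}.$$

A small basis is what makes the theory work well: for instance, it presents a dcpo by ideals. It is natural to regard it as an extra size condition, since classically it is one, even for lattices. To see this, add a least and a greatest element to a proper class of incomparable elements. In the resulting lattice every element is compact, so every basis is large.

**Constructivity.** We show that every such counterexample relies on classical logic, and we measure how much. For a proposition $R$, write

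$$\triangleright R\ :\equiv\ \forall_{Q}\,\big(Q\vee(Q\to R)\big),$$

where $Q$ ranges over small propositions. We say that logic is *nowhere classical* if $\triangleright R$ implies $R$ for every small proposition $R$.

**Theorem A.** *Logic is nowhere classical if and only if every continuous lattice has a small basis. In that case, the approximating family of the greatest element in any continuity structure is already a basis.*

Thus the size condition is automatic under the characteristic axioms of both intuitionistic and recursive mathematics. In particular, it is automatic for locally small continuous frames. Theorem 5.8 gives further equivalent conditions, and Theorem 7.2 extends the result to categories.

**Choice.** In [1, Section 4.5], the converses of the last two implications above are described as instances of global choice and of the axiom of choice, respectively. Their status is not determined there. They turn out to pull in opposite directions.

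**Theorem B.**

1. *If every continuous dcpo is structurally continuous, then logic is nowhere classical. The converse holds if the type of propositions is small.*
2. *Every pseudocontinuous dcpo is continuous if and only if Scott's trick holds. These statements imply excluded middle.*
3. *It is false that every pseudocontinuous dcpo is structurally continuous.*

### 1.1 Related work

The closest work is [1, 2], whose definitions we use. The paper [2] exhibits the ordinals as an algebraic dcpo without a small basis. They have no greatest element, so that hypothesis cannot be dropped from Theorem A.

Small generation appears as a separate hypothesis in Johnstone and Joyal's continuous categories [4, Proposition 2.16], in Aczel's set-generated classes [5], and in Tosun's predicative locale theory [7]. Chorny and Rosický [8] study what remains of accessible categories when it is omitted. Curi [6] and de Jong and Escardó [3] show that complete posets cannot be too small predicatively. Theorem A is a bound in the other direction.

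The operator $\triangleright$ is the Cantor–Bendixson coderivative, used by Esakia, Jibladze and Pataraia [9] in their study of scattered toposes. We claim no novelty for the condition $\triangleright R\to R$ or for the facts about it in Section 3. What is new, to our knowledge, is its connection with the size of domains.

### 1.2 Outline and summary of contributions

Section 2 fixes the setting, and Section 3 discusses nowhere classical logic. Section 4 derives small bases from continuity. Section 5 proves the converse, giving Theorem A and Theorem B(1). Section 6 treats pseudocontinuity and completes Theorem B. Section 7 treats categories.

## 2 Preliminaries

### 2.1 Foundations

We work in intensional Martin-Löf type theory with univalent universes closed under propositional truncation. We assume *set replacement*: a map from a small type to a locally small set has a small image. This is equivalent to having small set quotients [1, Section 2.11]. We assume no resizing, excluded middle or choice. The symbols $\exists$ and $\vee$ are truncated.

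Fix a universe $\mathcal V$. A type is *small* if it is equivalent to one in $\mathcal V$, and *locally small* if its identity types are small. By univalence, smallness is a property. We write $\Omega$ for the type of propositions in $\mathcal V$.

**Definition 2.1** (Class, small subset). A *class* is a locally small set in $\mathcal V^+$. A *subset* of a class $X$ is a map $S:X\to\Omega$. It is *small* if $\Sigma_{x:X}(x\in S)$ is small.

The image of a small family in a class is a small subset. The small subsets of a class form a class, since their inclusion relation quantifies over a small type. The poset reflection of an $\Omega$-valued preorder on a class is again a class.

### 2.2 Dcpos and continuity

A *dcpo* will always be a class with an $\Omega$-valued partial order $\sqsubseteq$ in which every directed family indexed by a small type has a supremum. In the terminology of [1], these are the locally small $\mathcal V$-dcpos with carrier in $\mathcal V^+$. Directed families are inhabited. A *complete lattice* is a dcpo that has a greatest element and suprema of all small families.

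We write $x\ll y$ if every small directed family whose supremum is above $y$ has a member above $x$. An element $k$ is *compact* if $k\ll k$. A small directed family *approximates* $x$ if it has supremum $x$ and all its members are way below $x$.

**Definition 2.2** (Continuity). Let $\mathcal A_x$ be the type of families approximating $x$. A dcpo is

1. *structurally continuous* if we have an element of $\Pi_x\mathcal A_x$, which we write as $\alpha_x:I_x\to D$;
2. *continuous* if $\|\Pi_x\mathcal A_x\|$ holds;
3. *pseudocontinuous* if $\Pi_x\|\mathcal A_x\|$ holds.

Using families of compact elements in (1) and (2) defines *structurally algebraic* and *algebraic* dcpos. A *continuous lattice* is a continuous complete lattice.

**Definition 2.3** (Small basis). A *small basis* is a map $\beta:B\to D$ with $B$ small such that, for every $x$, the propositions $\beta(b)\ll x$ are small and the family of those $\beta(b)$ with $\beta(b)\ll x$ is directed with supremum $x$.

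**Lemma 2.4.** *The following hold in any dcpo.*

1. *If $x\ll y$ then $x\sqsubseteq y$. If $x'\sqsubseteq x\ll y\sqsubseteq y'$ then $x'\ll y'$.*
2. *If $\alpha$ approximates $x$, then any two elements way below $x$ lie below a single member of $\alpha$.*
3. *Every compact element is in the image of any small basis.*
4. *If the dcpo is continuous, then $\ll$ has small values, and $x\ll y$ implies $\exists_d\,(x\ll d\ll y)$.*

*Proof.* Items (1)–(3) are immediate from the definitions. Item (4) is proved in [1, Section 4.4]. ∎

The principal ideal ${\downarrow}c:\equiv\Sigma_x(x\sqsubseteq c)$ is a dcpo whose suprema are computed as in $D$.

## 3 Excluded middle up to a proposition

**Definition 3.1** (Nowhere classical logic). For $R:\Omega$, we say that *excluded middle holds up to $R$* if

$$\triangleright R\ :\equiv\ \Pi_{Q:\Omega}\big(Q\vee(Q\to R)\big)$$

holds. The principle **NC** asserts that $\triangleright R\to R$ for every $R:\Omega$.

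Excluded middle in $\mathcal V$ is $\triangleright\mathbf 0$, so NC refutes it. The next result shows that NC follows from familiar constructive axioms, for which see [14].

**Proposition 3.2.** *Each of the following principles, for $\Omega$-valued predicates $A$ and $B$, implies NC.*

1. (Uniformity) *If $\forall_{Q:\Omega}(A(Q)\vee B(Q))$, then $(\forall_Q A(Q))\vee(\forall_Q B(Q))$.*
2. (Weak continuity) *If $\forall_{f:\mathbb N\to\mathbb N}\exists_n A(f,n)$, then for every $f$ there exist $n,m$ such that $A(g,n)$ holds whenever $g$ agrees with $f$ below $m$.*
3. (Church's thesis) *If $\forall_k\exists_n A(k,n)$, then there exists an index $e$ of a total recursive function with $\forall_k A(k,\{e\}(k))$.*

*Proof.* Assume $\triangleright R$.

(1) Not every $Q$ is true. Hence $Q\to R$ holds for every $Q$, including $Q=\mathbf 1$.

(2) Let $A(f,0)$ be $f=0$, and let $A(f,n+1)$ be $(f=0)\to R$. Apply the principle at the zero function. Every neighbourhood of it contains a nonzero function, so the resulting $n$ is positive. Taking $g=0$ gives $R$.

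(3) Let $Q_k$ say that $\{k\}(k)$ is defined and nonzero. Let $A(k,0)$ be $Q_k$, and let $A(k,n+1)$ be $Q_k\to R$. If $\{e\}(e)=0$ then $Q_e$ holds, which is absurd. So $\{e\}(e)$ is positive, and we have both $Q_e$ and $Q_e\to R$. ∎

**Proposition 3.3.** *NC is consistent with our foundations, even together with the smallness of $\Omega$.*

*Proof.* Assuming inaccessible cardinals, every Grothendieck $(\infty,1)$-topos models type theory with univalent universes and propositional resizing [13]. Take presheaves of spaces on the simplex category. Here $\Omega$ is the simplicial set of sieves, which is small. Truncations and small set quotients are therefore definable [1, Section 2.11].

The principle NC mentions only $\Omega$, so we can check it by Kripke–Joyal semantics in simplicial sets. Let $R$ be a sieve on $[n]$ with $[n]\Vdash\triangleright R$. Choose a surjection $\sigma:[n+1]\to[n]$ with a section $d$, and let $Q$ be the sieve generated by $d$.

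The identity of $[n+1]$ does not factor through $d$, so $[n+1]\nVdash Q$. Hence $Q\subseteq\sigma^*R$. Since $d\in Q$, we get $\mathrm{id}=\sigma d\in R$. ∎

Excluded middle is also consistent [15], so NC is independent.

## 4 Small bases from continuity

For $b\sqsubseteq c$ and $Q:\Omega$, consider the directed family indexed by $\mathbf 1+Q$ that sends the left summand to $b$ and the right summand to $c$. Write $\delta(b,c,Q)$ for its supremum. The idea is that a continuity structure must approximate $\delta(b,c,Q)$ without knowing whether $Q$ holds. Approximants needed for $b$ then have to occur among those of $c$.

**Lemma 4.1.** *Let $D$ be structurally continuous, and let $a\ll b\sqsubseteq c$. Then excluded middle holds up to*

$$R\ :\equiv\ \exists_{i:I_c}\,\big(a\sqsubseteq\alpha_c(i)\sqsubseteq b\big).$$

*Proof.* Let $Q:\Omega$, and put $x:\equiv\delta(b,c,Q)$. Since $a\ll b\sqsubseteq x$, there exists $i:I_x$ with $a\sqsubseteq\alpha_x(i)$.

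Since $\alpha_x(i)\ll x$, this element lies below a member of the family defining $x$. So either $Q$ holds, and we are done, or $\alpha_x(i)\sqsubseteq b$. In the second case the predicate

$$\Psi(y)\ :\equiv\ \exists_{j:I_y}\,\big(a\sqsubseteq\alpha_y(j)\sqsubseteq b\big)$$

holds at $x$. If $Q$ holds then $x=c$, and $\Psi(c)$ is $R$. Hence $Q\to R$. ∎

**Theorem 4.2.** *Assume NC. If $D$ is structurally continuous, then $\alpha_c$ is a small basis for ${\downarrow}c$, for every $c:D$.*

*Proof.* First, the way-below relations of $D$ and ${\downarrow}c$ agree on ${\downarrow}c$. If $a\ll b$ in $D$, then the same holds in ${\downarrow}c$. Conversely, the family $\alpha_b$ lies in ${\downarrow}c$. So if $a\ll b$ there, then $a\sqsubseteq\alpha_b(j)$ for some $j$, and $\alpha_b(j)\ll b$ in $D$. The relation has small values by Lemma 2.4(4).

Fix $b\sqsubseteq c$, and let $B:\equiv\Sigma_{i:I_c}(\alpha_c(i)\ll b)$. We claim that

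$$\text{every } a\ll b \text{ lies below } \alpha_c(i) \text{ for some } i:B.\tag{$*$}$$

Indeed, interpolate to get $a\ll d\ll b$. Lemma 4.1 and NC give $i$ with $a\sqsubseteq\alpha_c(i)\sqsubseteq d$, and then $\alpha_c(i)\ll b$.

Applying $(*)$ to a member of $\alpha_b$ shows that $B$ is inhabited. Any two members of the family indexed by $B$ lie below some $\alpha_b(j)$, and so below a third member by $(*)$. Thus the family is directed. Finally, $b$ is an upper bound of it. By $(*)$, every upper bound is above all of $\alpha_b$, hence above $b$. ∎

Lemma 4.1 also has a consequence that does not assume NC.

**Corollary 4.3.** *Let $c$ be an element of a continuous dcpo. Suppose that every small family in the dcpo omits some compact element below $c$. Then excluded middle holds in $\mathcal V$.*

*Proof.* The conclusion is a proposition, so we may assume a continuity structure. Take a compact $k\sqsubseteq c$ omitted by $\alpha_c$. Lemma 4.1 with $a=b=k$ gives $\triangleright\mathbf 0$. ∎

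## 5 The converse

Fix $R:\Omega$. We build dcpos that are algebraic if $\triangleright R$ holds, but that have small bases only if $R$ holds. For this we need a class that is large "unless $R$".

### 5.1 Ordinals up to a proposition

**Definition 5.1** ($R$-triviality). A type is *$R$-trivial* if it is contractible whenever $R$ holds.

Such types are closed under $\Sigma$, $\Pi$ and identity types. A proposition is $R$-trivial exactly when it follows from $R$.

**Definition 5.2** ($R$-ordinal). An *$R$-well-ordered set* is an $R$-trivial set $A$ with a relation ${<}:A\to A\to\Omega$ whose values are $R$-trivial and which is

1. transitive;
2. extensional: elements with the same predecessors are equal;
3. inductive: if $P:A\to\Omega$ has $R$-trivial values and $(\forall_{b<a}P(b))\to P(a)$ for all $a$, then $P$ holds everywhere.

An *$R$-ordinal* is an $R$-well-ordered set in $\mathcal V$. We write $\mathrm{Ord}_R$ for their type.

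**Lemma 5.3.** *The type $\mathrm{Ord}_R$ is an inhabited $R$-trivial class. For every small subset $S$ of it, there is $\tau:\mathrm{Ord}_R$ such that $\tau\in S$ implies $R$. In particular, if $\mathrm{Ord}_R$ is small, then $R$ holds.*

*Proof.* We start with two observations about an $R$-well-ordered set.

(a) If $a<a$, then $R$. This follows by induction on the predicate $(a<a)\to R$.

(b) An $R$-trivial lower subset $T$ is again $R$-well-ordered. Extensionality holds because $T$ is a lower set. For induction with respect to $P$, use the predicate $a\mapsto\Pi_{t:a\in T}P(a,t)$. In particular, the predecessors of $a$ in an $R$-ordinal $A$ form an $R$-ordinal $A{\downarrow}a$.

Call $f:A\to B$ a *simulation* if it preserves $<$ and every $b<f(a)$ equals $f(a')$ for some $a'<a$. Any two simulations $f,g:A\to B$ agree. Indeed, $f(a)=g(a)$ is $R$-trivial, and the induction step follows from extensionality of $B$. So isomorphisms are unique, and univalence makes $\mathrm{Ord}_R$ a class.

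The proposition $R$ with the total relation is an $R$-ordinal. If $R$ holds, all $R$-ordinals are isomorphic. Thus $\mathrm{Ord}_R$ is inhabited and $R$-trivial.

The inclusion $A{\downarrow}a\to A$ is a simulation. Hence an isomorphism $A{\downarrow}a\cong A{\downarrow}a'$ commutes with the inclusions, and extensionality gives $a=a'$. It follows that

$$B\prec A\ :\equiv\ \Sigma_{a:A}(B=A{\downarrow}a)$$

is a small $R$-trivial proposition. Since $(A{\downarrow}a){\downarrow}b=A{\downarrow}b$ for $b<a$, the relation $\prec$ is transitive, and

$$a\mapsto A{\downarrow}a\ \text{ is an order isomorphism from } A \text{ to } \{B\mid B\prec A\}.\tag{$\dagger$}$$

By $(\dagger)$, the relation $\prec$ is extensional. It is also inductive: if $P$ satisfies the hypothesis of (3), then induction in $A$ gives $P(A{\downarrow}a)$ for all $a$, and hence $P(A)$. So $\mathrm{Ord}_R$ is $R$-well-ordered.

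Given $S$, define

$$T\ :\equiv\ \{B\mid R\vee\exists_{A\in S}(B=A\vee B\prec A)\}.$$

This is an $R$-trivial lower subset. It is small, being the image of a family indexed by $R+\Sigma_A(A\in S)+\Sigma_{A\in S}A$. By (b), it determines an $R$-ordinal $\tau$.

For $B\in T$, we have $\tau{\downarrow}B=B$ by $(\dagger)$, so $B\prec\tau$. Thus $\tau\in S$ gives $\tau\prec\tau$, and $R$ follows by (a). ∎

### 5.2 Two algebraic dcpos

Throughout this subsection we assume $\triangleright R$.

Let $P$ be a class with a map $\ell:P\to\mathbb N$. Order $P+\{\infty\}$ by putting $p\le q$ if $q=\infty$, or $p=q$, or $p,q:P$ and $\ell(p)<\ell(q)$. Let $D(P,\ell)$ be the poset reflection of the preorder $(p\le q)\vee R$.

We have $[p]=[q]$ if and only if $(p=q)\vee R$. In particular, the poset is a singleton if $R$ holds. We write $\infty$ for its greatest element. The formula

$$H_n([p])\ :\equiv\ R\vee\big(p\text{ lies in }P\text{ and }\ell(p)\ge n\big)$$

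defines a subset $H_n$ for each $n$. Call a family *unbounded* if for every $n$ it has a member in $H_n$.

**Lemma 5.4.** *Every small directed family $\alpha$ in $D(P,\ell)$ has a greatest member or is unbounded.*

*Proof.* The conclusion is a proposition that follows from $R$. If some $\alpha_i$ equals $\infty$, we are done. So by $\triangleright R$ we may assume that this situation implies $R$.

Put $U_n:\equiv\exists_iH_n(\alpha_i)$, and apply $\triangleright R$ to the proposition $\exists_n(U_n\to R)$.

Suppose first that this proposition implies $R$. For each $n$, either $U_n$ holds or $U_n\to R$. The latter now gives $R$, and hence $U_n$. So $\alpha$ is unbounded.

Otherwise we have $n$ with $U_n\to R$, and we argue by induction on $n$. For $n=0$, any member of $\alpha$ is $\infty$ or lies in $H_0$, and both cases give $R$.

Now suppose $U_{n+1}\to R$. If $U_n\to R$, the induction hypothesis applies. So assume $U_n$. Then either $R$ holds, or some $\alpha_i$ equals $[p]$ with $p:P$ and $\ell(p)\ge n$.

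In the latter case, given $j$, choose $k$ with $\alpha_i,\alpha_j\sqsubseteq\alpha_k$, and write $\alpha_k=[q]$. Then $R$ holds, or $q=p$, or $q=\infty$, or $\ell(q)>n$. The last two cases imply $R$. So $\alpha_k=\alpha_i$ in every case, and $\alpha_i$ is a greatest member. ∎

**Lemma 5.5.** *The poset $D(P,\ell)$ is a dcpo. Its unbounded directed families have supremum $\infty$, and the elements of $H_0$ are compact. If $\ell$ is bounded, then every element is compact.*

*Proof.* Let $\alpha$ be unbounded and $p:P$. Choose $\alpha_i$ in $H_{\ell(p)+1}$. Then $[p]\sqsubseteq\alpha_i$, while $\alpha_i\sqsubseteq[p]$ implies $R$.

The second fact shows that every upper bound of $\alpha$ equals $\infty$. With Lemma 5.4, this gives directed completeness. The first fact and Lemma 5.4 show that $[p]$ is compact. An element of $H_0$ has this form unless $R$ holds, in which case everything is compact.

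If $\ell$ is bounded, an unbounded family yields $R$. So every directed family has a greatest member, and all elements are compact. ∎

Let $X$ be an inhabited $R$-trivial class. We consider two instances of the construction:

- $M(X):\equiv D(\mathbf 1+X,\ell)$, where $\ell$ is $0$ on $\mathbf 1$ and $1$ on $X$;
- $E(X):\equiv D(X\times\mathbb N,\mathrm{pr}_2)$.

**Lemma 5.6.** *The dcpo $M(X)$ is a complete lattice in which every element is compact. In particular, it is structurally algebraic. If a small type surjects onto it, then $X$ is small.*

*Proof.* Compactness follows from Lemma 5.5, so each element is approximated by the one-element family containing it.

There is a least element. For $x,y:X$, either $x=y$ or $(x=y)\to R$, and the join of $[x]$ and $[y]$ is $[x]$ or $\infty$ accordingly. All other pairs are comparable. Finite joins and directed suprema give all small suprema.

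If a small type surjects onto $M(X)$, then $M(X)$ is small by set replacement. Since $X$ is inhabited and $R$-trivial, $x\mapsto[x]$ is a bijection from $X$ onto $H_1$. So $X$ is small. ∎

**Lemma 5.7.** *The dcpo $E(X)$ is algebraic. From any family approximating $\infty$ we can construct an inhabited small subset of $X$.*

*Proof.* To prove algebraicity we may assume given $a:X$. For $z:E(X)$, take the family indexed by

$$H_0(z)+\big((z=\infty)\times\mathbb N\big)$$

that sends the left summand to $z$ and $(-,n)$ to $[a,n]$. All its members lie in $H_0$, so they are compact.

If $z=[x,m]$, the right summand is inhabited only when $R$ holds, and $z$ is the greatest member. If $z=\infty$, the left summand is inhabited only when $R$ holds, and the family is directed and unbounded. Either way it is directed with supremum $z$.

Now let $\alpha:I\to E(X)$ approximate $\infty$. Each $\alpha_i$ lies below some $[a,n]$, so there exists $x:X$ with $\exists_m(\alpha_i=[x,m])$. This $x$ is unique because $X$ is $R$-trivial. We obtain a map $I\to X$, and we take its image. ∎

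### 5.3 The main theorem

**Theorem 5.8.** *The following are logically equivalent.*

1. *NC.*
2. *In every structurally continuous dcpo, $\alpha_c$ is a small basis for ${\downarrow}c$, for all $c$.*
3. *Every continuous dcpo with a greatest element has an unspecified small basis.*
4. *Every continuous lattice has an unspecified small basis.*
5. *In every continuous dcpo, the compact elements below any given element form a small type.*
6. *Every algebraic dcpo is structurally algebraic.*

*Moreover, the statement*

7. *every continuous dcpo is structurally continuous*

*implies (1)–(6), and follows from them if $\Omega$ is small.*

*Proof.* Theorem 4.2 is (1)⇒(2), and (2)⇒(3)⇒(4) are immediate.

(4)⇒(1). Assume $\triangleright R$. By Lemmas 5.6 and 2.4(3), a small basis for $M(\mathrm{Ord}_R)$ is a surjection from a small type. So $\mathrm{Ord}_R$ is small, and Lemma 5.3 gives $R$.

(2)⇒(5). Smallness is a property, so we may assume a continuity structure. By Lemma 2.4(3), the compact elements below $c$ are the image of $\Sigma_{i:I_c}(\alpha_c(i)\ll\alpha_c(i))$, which is small.

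(5)⇒(6). Assign to $x$ the family of all compact elements below it, which is small by (5). That it is directed with supremum $x$ is a proposition. We may therefore prove it using a directed family of compact elements with supremum $x$, and it follows from Lemma 2.4(2).

(6)⇒(1) and (7)⇒(1). Assume $\triangleright R$. Under either hypothesis, Lemma 5.7 gives a function that assigns to each inhabited $R$-trivial class $X$ an inhabited small subset $S(X)\subseteq X$. By univalence, $S(X)$ is invariant under every automorphism of $X$.

We show that these automorphisms act transitively. Given $a,b:X$, let $G(x,y)$ be the disjunction of

$$(x=a)\wedge(y=b),\qquad (x=b)\wedge(y=a),\qquad (x=a\to R)\wedge(x=b\to R)\wedge(y=x).$$

This relation is symmetric, and it is total by $\triangleright R$. It is also single-valued: if the first two clauses both apply to $x$ then $a=b$, and if the third applies together with another then $R$ holds and $X$ is contractible. So $G$ is the graph of an involution sending $a$ to $b$.

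It follows that $S(X)$ is all of $X$. Taking $X=\mathrm{Ord}_R$, Lemma 5.3 gives $R$.

(2)⇒(7) when $\Omega$ is small. Let $x$ be an element of a continuous dcpo. To prove that ${\downarrow}x$ is small, we may assume a continuity structure. The subsets of $I_x$ on which $\alpha_x$ is directed form a small type. By (2), taking suprema maps this type onto ${\downarrow}x$. So ${\downarrow}x$ is small, and hence so is $\Sigma_y(y\ll x)$.

The family of all $y\ll x$ approximates $x$ by Lemma 2.4(2). Its definition involves no choices, so it gives a continuity structure. ∎

This proves Theorem A and Theorem B(1). By Proposition 3.3, statement (7) is consistent with univalence, unlike global choice.

**Corollary 5.9.** *Assume NC. Every continuous lattice is isomorphic to the rounded ideal completion of a small abstract basis. Bilimits of small directed diagrams of algebraic dcpos are algebraic.*

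*Proof.* Dcpos with small bases have such presentations [1, Section 4.11], so the first claim follows from (4). Bilimits of structurally algebraic dcpos are structurally algebraic [1, Section 4.12], so the second follows from (6). ∎

## 6 Pseudocontinuity

We now give an explicit dcpo that separates pseudocontinuity from continuity. Write $\mathrm{Ord}$ for $\mathrm{Ord}_{\mathbf 0}$.

**Definition 6.1** (The dcpo $F$). Let $F$ be the poset reflection of $\mathrm{Ord}\times\Omega$ under the preorder

$$(b,Q)\le(b',Q')\ :\equiv\ (Q\to Q')\wedge(b=b'\vee Q').$$

The elements $[b,\mathbf 1]$ all coincide, and we write $\top$ for this greatest element. The proposition $t([b,Q]):\equiv Q$ is well defined.

**Theorem 6.2.** *The poset $F$ is a pseudocontinuous dcpo. It is continuous if and only if excluded middle holds in $\mathcal V$.*

*Proof.* Let $\alpha$ be a small directed family. Having a supremum is a property, so we may choose one member $\alpha_{i_0}=[b,Q_0]$ together with a representative. Put $Q:\equiv\exists_i\,t(\alpha_i)$.

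Every member of $\alpha$ lies below some $\alpha_k\sqsupseteq\alpha_{i_0}$, and such an $\alpha_k$ equals $[b,t(\alpha_k)]$. So $[b,Q]$ is an upper bound. Any upper bound $[b',Q']$ satisfies $Q\to Q'$ and $b=b'\vee Q'$, so $[b,Q]$ is the supremum.

If $\top\sqsubseteq[b,Q]$, then some member of $\alpha$ is $\top$. If $[b',\mathbf 0]\sqsubseteq[b,Q]$, then either $b'=b$ and $[b',\mathbf 0]\sqsubseteq\alpha_{i_0}$, or again some member is $\top$. Hence $\top$ and all the $[b',\mathbf 0]$ are compact. Since

$$[b,Q]=\delta([b,\mathbf 0],\top,Q),$$

the dcpo $F$ is pseudocontinuous.

Under excluded middle, every element is $\top$ or of the form $[b,\mathbf 0]$. So every element is compact and $F$ is continuous.

Conversely, let $\gamma:I\to F$ be any small family. For each $i$ with $\neg t(\gamma_i)$ there is a unique $b$ with $\gamma_i=[b,\mathbf 0]$. These ordinals form a small subset, and Lemma 5.3 gives $\tau$ outside it. So $\gamma$ omits the compact element $[\tau,\mathbf 0]$. If $F$ is continuous, Corollary 4.3 gives excluded middle. ∎

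**Definition 6.3** (Scott's trick). *Scott's trick* asserts that, for every family of inhabited classes $A_y$ indexed by a class $Y$, there exists a function assigning to each $y$ an inhabited small subset of $A_y$.

This follows from the axiom of choice by taking singletons.

**Theorem 6.4.** *Every pseudocontinuous dcpo is continuous if and only if Scott's trick holds. Both statements imply excluded middle in $\mathcal V$.*

*Proof.* Assume Scott's trick, and let $D$ be pseudocontinuous. Let $A_x$ be the class of small subsets of $D$ that approximate $x$. It is inhabited, since we can take the image of an approximating family.

Choose inhabited small subsets $T_x\subseteq A_x$. The union of the members of $T_x$ is small and consists of elements way below $x$. It is directed by Lemma 2.4(2), and it has supremum $x$. So $D$ is continuous.

Conversely, suppose that every pseudocontinuous dcpo is continuous. Theorem 6.2 gives excluded middle, so Section 5.2 applies with $R=\mathbf 0$.

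Given inhabited classes $A_y$, order $\Sigma_{y:Y}E(A_y)$ as a disjoint union. Every directed family lies in a single summand. So this is a dcpo whose way-below relation is computed within the summands, and it is pseudocontinuous by Lemma 5.7.

By hypothesis it has an unspecified continuity structure. Applying Lemma 5.7 to the approximating family of $(y,\infty)$, for each $y$, gives the required function. ∎

**Corollary 6.5.** *It is false that every pseudocontinuous dcpo is structurally continuous.*

*Proof.* That statement implies excluded middle by Theorem 6.4, and it implies NC by Theorem 5.8. These contradict each other. ∎

This completes the proof of Theorem B.

## 7 Accessible categories

The argument of Lemma 4.1 does not depend on having at most one morphism between two objects. In this section, a *category* is a univalent category with objects in $\mathcal V^+$, small hom-sets, and colimits of small filtered diagrams.

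Recall that an object $k$ is *finitely presentable* if the following hold for every small filtered diagram $Y$:

- **(fp1)** every map $k\to\operatorname{colim}Y$ factors through some $Y_j$;
- **(fp2)** any two maps $k\to Y_j$ that agree in the colimit are equalised by some transition map $Y_j\to Y_{j'}$.

**Definition 7.1.** A category is *structurally algebraic* if every object $x$ comes with a specified small filtered diagram $(x_i)$ of finitely presentable objects and a colimit cocone $\iota_i:x_i\to x$. Such a category is *finitely accessible* if there exists a small family containing every finitely presentable object up to isomorphism.

**Theorem 7.2.** *NC holds if and only if every structurally algebraic category with a terminal object is finitely accessible.*

*Proof.* Assume NC. Let $c$ be terminal and let $k$ be finitely presentable. Let $R$ be the small proposition that $k$ is a retract of some $c_i$. We prove $\triangleright R$.

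Given $Q:\Omega$, order $\mathbf 1+Q$ with the left summand least. Consider the filtered diagram on it given by $k\to c$. Let $x$ be its colimit, with leg $u:k\to x$. If $Q$ holds, then $x\cong c$, and so $x=c$.

By (fp1) for $k$, we have $u=\iota_i\circ s$ for some $i$ and $s:k\to x_i$. By (fp1) for $x_i$, either $Q$ holds or $\iota_i=u\circ r$ for some $r:x_i\to k$.

In the latter case $u\circ r\circ s=u$. By (fp2), either $Q$ holds or $r\circ s=\mathrm{id}$. If $r\circ s=\mathrm{id}$, then $k$ is a retract of $x_i$, and transporting along $x=c$ shows $Q\to R$.

Thus $\triangleright R$ holds, and NC gives $R$. So every finitely presentable object splits an idempotent on some $c_i$. Idempotents split in the presence of filtered colimits, and the pairs consisting of an index $i$ and an idempotent on $c_i$ form a small type. Their splittings are the required family.

Conversely, assume $\triangleright R$, and regard $M(\mathrm{Ord}_R)$ as a category. Its filtered colimits are directed suprema, and its finitely presentable objects are the compact elements. By Lemma 5.6 it is structurally algebraic and has a terminal object. If it is finitely accessible, then a small type surjects onto it, and Lemmas 5.6 and 5.3 give $R$. ∎

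## 8 Notes

The families defining $\delta(b,c,Q)$ are those used by de Jong and Escardó [3] to prove that complete posets are large. Applying a choice function to an object parametrised by a proposition goes back to Diaconescu and to Goodman and Myhill [10].

The $R$-trivial types are the modal types of a closed modality [12]. Lemma 5.3 is the Burali-Forti argument of [11, Section 10.3] relativised to them. The use of univalence and set replacement to obtain a canonical family of compact elements follows [2, Section 5.3].

## 9 Conclusion

### 9.1 Summary

For locally small dcpos with carriers in $\mathcal V^+$, we have obtained the following.

| Statement | Status |
|---|---|
| Continuous lattices have small bases | Equivalent to NC |
| Algebraic dcpos are structurally algebraic | Equivalent to NC |
| Structurally algebraic categories with terminal objects are finitely accessible | Equivalent to NC |
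| Continuous dcpos are structurally continuous | Implies NC; equivalent to it if $\Omega$ is small |
| Pseudocontinuous dcpos are continuous | Equivalent to Scott's trick; implies excluded middle |
| Pseudocontinuous dcpos are structurally continuous | False |

Since NC is consistent, one cannot construct a continuous lattice in our foundations and prove that it has no small basis.

### 9.2 Future work

We have not determined whether NC implies statement (7) of Theorem 5.8 without resizing, nor whether pseudocontinuous dcpos must satisfy interpolation. Theorem 7.2 covers algebraic categories only, and it is natural to ask for a version covering all continuous categories in the sense of [4].

Our results do not address the question that [1] regards as the most important one, namely the computational meaning of resizing. The proofs have not been formalised.

## References

1. T. de Jong. *Domain Theory in Constructive and Predicative Univalent Foundations*. PhD thesis, University of Birmingham, 2023. arXiv:2301.12405.
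2. T. de Jong and M. H. Escardó. Continuous and algebraic domains in univalent foundations. arXiv:2407.06956.
3. T. de Jong and M. H. Escardó. On small types in univalent foundations. *Logical Methods in Computer Science* 19(2), 2023.
4. P. Johnstone and A. Joyal. Continuous categories and exponentiable toposes. *Journal of Pure and Applied Algebra* 25, 1982.
5. P. Aczel. Aspects of general topology in constructive set theory. *Annals of Pure and Applied Logic* 137, 2006.
6. G. Curi. On some peculiar aspects of the constructive theory of point-free spaces. *Mathematical Logic Quarterly* 56, 2010.
7. A. Tosun. *Constructive and Predicative Locale Theory in Univalent Foundations*. arXiv:2603.01308.
8. B. Chorny and J. Rosický. Class-locally presentable and class-accessible categories. arXiv:1110.0605.
9. L. Esakia, M. Jibladze and D. Pataraia. Scattered toposes. *Annals of Pure and Applied Logic* 103, 2000.
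10. R. Diaconescu. Axiom of choice and complementation. *Proceedings of the AMS* 51, 1975. N. Goodman and J. Myhill. Choice implies excluded middle. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 24, 1978.
11. The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. 2013.
12. E. Rijke, M. Shulman and B. Spitters. Modalities in homotopy type theory. *Logical Methods in Computer Science* 16(1), 2020.
13. M. Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.
14. A. S. Troelstra and D. van Dalen. *Constructivism in Mathematics*. North-Holland, 1988.
15. K. Kapulkin and P. L. Lumsdaine. The law of excluded middle in the simplicial model of type theory. *Theory and Applications of Categories* 35, 2020.
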